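\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_\ell}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{A short proof of the explicit open image theorem for abelian varieties with trivial endomorphism ring}
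\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety of dimension $g\geq 2$ over a number field, with geometric endomorphism ring $\Z$ and with a generic Frobenius element. Bisatt and Lombardo gave an explicit bound beyond which the $\ell$-adic Galois image of $A$ is $\GSp_{2g}(\Z_\ell)$, by excluding the maximal subgroups of $\GSp_{2g}(\F_\ell)$ class by class. We prove their theorem, with a smaller bound, from the same arithmetic input and three short elementary arguments. No classification of subgroups, of simple groups or of representations is used.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq 2$ over a number field $K$. For a prime $\ell$, denote by $G_{\ell^\infty}$ and $G_\ell$ the images of the Galois representations
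\[
\rho_{\ell^\infty}:\Gal(\overline K/K)\to\operatorname{Aut}T_\ell A
\qquad\text{and}\qquad
\rho_\ell:\Gal(\overline K/K)\to\operatorname{Aut}A[\ell].
\]
Serre \cite{Serre} showed that if $\End_{\overline K}(A)=\Z$ and the $\ell$-adic monodromy groups have rank $g+1$, then $G_{\ell^\infty}=\GSp_{2g}(\Z_\ell)$ for all but finitely many $\ell$. Bisatt and Lombardo \cite{BL} bounded the exceptional primes explicitly, and our aim is to give a simpler proof of their result. The statement involves the following quantities.

\begin{definition}\label{def:b}
Let $h(A)$ be the stable Faltings height of $A$, in Faltings' normalisation. For $n\geq 1$ put
\[
b(A/K;n)=\Bigl((7g)^{8g^2}\,n[K:\Q]\,\max\bigl(h(A),\log (n[K:\Q]),1\bigr)\Bigr)^{2g^2},
\qquad b(A/K)=b(A/K;1).
\]
For a place $v$ of good reduction, let $q_v$ be the size of the residue field, $f_v\in\Z[x]$ the characteristic polynomial of a Frobenius element $\operatorname{Fr}_v$, and $F(v)$ the splitting field of $f_v$. Finally, put
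\[
d=\dim\Sp_{2g}=g(2g+1),\qquad \delta_v=\min\bigl\{[F(v):\Q],\,d^2\bigr\}.
\]
\end{definition}

\begin{theorem}[cf.~Theorem \ref{thm:final}]\label{thm:main}
Let $A/K$ have dimension $g\geq2$, and assume that:
\begin{enumerate}
\item $\End_{\overline K}(A)=\Z$;
\item $v$ is a place of good reduction such that $f_v$ has Galois group $(\Z/2\Z)\wr\Sym_g$, or such that the roots of $f_v$ generate a subgroup of $\overline\Q^\times$ of rank $g+1$.
\end{enumerate}
If the prime $\ell$ is unramified in $K$ and
\[
\ell>\max\bigl\{(2q_v)^{\delta_v},\ b(A/K;2g)\bigr\},
\]
then $G_{\ell^\infty}=\GSp_{2g}(\Z_\ell)$.
\end{theorem}

\begin{remark}
The two forms of the main theorem of \cite{BL}, Theorems 1.2 and 8.2 there, correspond to the two alternatives in (2). In both, $(2q_v)^{\delta_v}$ is replaced by the larger number
\[
\Bigl(2q_v^{4(\log_2(2g)\sqrt[3]{2g}+1)}\Bigr)^{[F(v):\Q]},
\]
where $[F(v):\Q]=2^gg!$ under the first alternative. Theorem \ref{thm:main} therefore implies both. For $g=2$ we have $\delta_v\leq 8$, which matches the term $(2q_v)^8$ in Lombardo's appendix to \cite{LSTX}.
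\end{remark}

The proof in \cite{BL} goes through Aschbacher's list of maximal subgroups. To exclude the almost simple ones, it calls on results of Collins that depend on the classification of finite simple groups, and on the modular representation theory of groups of Lie type. A second approach is due to Zywina \cite[Corollary 1.6]{Zywina}. It relies on the structure theorems of Nori and Larsen--Pink and applies to general monodromy groups, but its constants are not made explicit. The proof below needs none of these tools. Its only deep ingredient is the pair of estimates of Gaudron and R\'emond in Theorem \ref{thm:GR}, which \cite{BL} also uses.

The paper is arranged as follows. In \S\ref{sec:prelim} we extract three properties of $G_\ell$ from the arithmetic: its subgroups of index at most $2g$ are absolutely irreducible, it contains an element with generic eigenvalues, and its projective image is large. In \S\ref{sec:adjoint} we deduce from the first two that $G_\ell$ acts irreducibly on the Lie algebra $\mathfrak{sp}_{2g}$. In \S\ref{sec:coprime} we deduce from the first and third that $\ell$ divides $\#G_\ell$. A counting argument in \S\ref{sec:unipotent} then gives $\Sp_{2g}(\F_\ell)\subseteq G_\ell$, and \S\ref{sec:proof} assembles the proof.

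Several of the techniques have a history. The arguments of \S\ref{sec:prelim} adapt those of Serre \cite{Serre}, Masser and W\"ustholz \cite{MW} and \cite[\S\S2, 4, 6]{BL}. The plan of finding a unipotent element by Jordan's theorem, and then counting products of powers of its conjugates, is due to Nori \cite{Nori} and Gabber \cite[Theorem 12.4.1]{KatzGKM}; see the account in \cite[\S2]{Breuillard}. We carry out the count by interpolation, in the style of Dvir \cite{Dvir}, which avoids algebraic geometry and gives an explicit constant. The argument of \S\ref{sec:coprime} is the Bieberbach--Frobenius proof of Jordan's theorem (see \cite{Muller} for its history), arranged much as in \cite[Chapter 1]{Tao}. The first step of \S\ref{sec:adjoint}, which passes from a single element to a whole Cartan subalgebra, is a variant of Gabber's torus trick \cite[Theorem 1.0]{KatzESDE}. The main point of this paper is Proposition \ref{prop:adjoint}: it shows that one Frobenius element supplies, with explicit bounds, the irreducibility that the Nori--Gabber method requires.

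\section{Preliminaries}\label{sec:prelim}

For a group $G$ of matrices, $\mathbb PG$ denotes its quotient by the scalar matrices it contains.

\subsection{Isogeny estimates and the symplectic structure}

We quote two explicit versions of theorems of Masser and W\"ustholz, in the special case and in the form in which they are used in \cite{BL}.

\begin{theorem}[{Gaudron--R\'emond \cite[Th\'eor\`eme 1.9(1) and (4)]{GR}}]\label{thm:GR}
Let $A$ be an abelian variety over a number field $L$, with $\End_L(A)=\Z$.
\begin{enumerate}
\item Any abelian variety that is $L$-isogenous to $A$ has an $L$-isogeny to $A$ of degree at most $b(A/L)$.
\item For a prime $\ell>b(A/L)$, the only endomorphisms of $A[\ell]$ that commute with $\Gal(\overline L/L)$ are the scalars.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:isogeny}
Assume that $\End_{\overline K}(A)=\Z$ and $\ell>b(A/K;2g)$. Then:
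\begin{enumerate}
\item every subgroup of $G_\ell$ of index at most $2g$ acts absolutely irreducibly on $A[\ell]$;
\item $\#\mathbb PG_\ell>5^{8g^2}$;
\item in a suitable basis of $T_\ell A$, the representation $\rho_{\ell^\infty}$ takes values in $\GSp_{2g}(\Z_\ell)$, and its multiplier is the cyclotomic character.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L/K$ be finite, and let $W\subseteq A[\ell]$ be a nonzero subspace stable under $\Gal(\overline K/L)$. Choose $\psi:A/W\to A$ as in Theorem \ref{thm:GR}(1). The composite $A\to A/W\to A$ is multiplication by a nonzero integer, which is divisible by $\ell$ because it kills $W$. Comparing degrees gives
\begin{equation}\label{eq:isog}
\ell^{\,2g-\dim W}\leq\deg\psi\leq b(A/L)=b(A/K;[L:K]).
\end{equation}

(1) Such a subgroup is the image of $\Gal(\overline K/L)$ for some $L$ with $[L:K]\leq 2g$, so $\ell>b(A/L)$. It is irreducible by \eqref{eq:isog} and has commutant $\F_\ell$ by Theorem \ref{thm:GR}(2). Hence it is absolutely irreducible.

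(2) Put $c=(7g)^{8g^2}$, and suppose that $\#\mathbb PG_\ell\leq 5^{8g^2}$. Then Galois acts on $A[\ell]$ by scalars over an extension of degree at most $c$. Taking $W$ to be a line in \eqref{eq:isog}, we get $\ell^3\leq\ell^{2g-1}\leq b(A/K;c)$. Let $M=\max(h(A),\log[K:\Q],1)$. Since $M+\log c\leq cM$, we have
\[
b(A/K;c)\leq\bigl(c^3[K:\Q]M\bigr)^{2g^2}\leq b(A/K)^3 .
\]
Thus $\ell\leq b(A/K)$, contrary to assumption.

(3) A polarisation over $K$ gives a nonzero, alternating, Galois-equivariant pairing $T_\ell A\times T_\ell A\to\Z_\ell(1)$. Divide it by a power of $\ell$ so that it is nonzero modulo $\ell$. Its radical modulo $\ell$ is then a proper $G_\ell$-stable subspace of $A[\ell]$, which is zero by (1). The pairing is therefore perfect, and we take a symplectic basis.
\end{proof}

\begin{lemma}\label{lem:lift}
In the setting of Proposition \ref{prop:isogeny}, assume also that $\ell$ is unramified in $K$ and that $\Sp_{2g}(\F_\ell)\subseteq G_\ell$. Then $G_{\ell^\infty}=\GSp_{2g}(\Z_\ell)$.
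\end{lemma}

\begin{proof}
For $\ell\geq5$, no proper closed subgroup of $\Sp_{2g}(\Z_\ell)$ surjects onto $\Sp_{2g}(\F_\ell)$ \cite[Lemme 1, p.~52]{Serre}. The closed commutator subgroup of $G_{\ell^\infty}$ lies in $\Sp_{2g}(\Z_\ell)$ and surjects onto the perfect group $\Sp_{2g}(\F_\ell)$, so it equals $\Sp_{2g}(\Z_\ell)$. Since $\ell$ is unramified in $K$, the cyclotomic character is onto $\Z_\ell^\times$.
\end{proof}

\subsection{Generic Frobenius elements}

Let $I=\{\pm1,\dots,\pm g\}$. For a place $v$ of good reduction, we label the roots of $f_v$ as $(\mu_i)_{i\in I}$ in such a way that $\mu_i\mu_{-i}=q_v$. By Weil's theorem, they are algebraic integers all of whose conjugates have absolute value $\sqrt{q_v}$.

\begin{definition}\label{def:generic}
A family $(\lambda_i)_{i\in I}$ of nonzero elements of a field is \textbf{generic} if
\[
\lambda_i\lambda_j=\lambda_r\lambda_s\quad\Longrightarrow\quad\{i,j\}=\{r,s\}\ \text{ or }\ i+j=r+s=0 .
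\]
The place $v$ is \textbf{generic} if $(\mu_i)$ is generic. An element of $\GSp_{2g}(\F_\ell)$ with multiplier $\kappa$ is \textbf{generic} if its eigenvalues in $\Fbar$ can be labelled as a generic family $(\lambda_i)$ with $\lambda_i\lambda_{-i}=\kappa$ for all $i$.
\end{definition}

The members of a generic family are distinct, as one sees by taking $i=j$ and $r=s$.

\begin{lemma}\label{lem:generic}
A place $v$ that satisfies condition (2) of Theorem \ref{thm:main} is generic.
\end{lemma}

\begin{proof}
Put $z_i=\mu_i/\sqrt{q_v}$, so that $z_{-i}=z_i^{-1}$. It is enough to show that $z_1,\dots,z_g$ are multiplicatively independent: in that case $z_iz_j=1$ only when $i+j=0$, and otherwise $z_iz_j$ determines $\{i,j\}$.

The group generated by the roots is also generated by $\mu_1,\dots,\mu_g,q_v$. If its rank is $g+1$, these generators are independent, and hence so are $z_1,\dots,z_g$.

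Now let the Galois group be $(\Z/2\Z)\wr\Sym_g$. The polynomial $\prod_{i>0}(x-\mu_i-\mu_{-i})\in\Q[x]$ has a splitting field of degree at most $g!$, and $F(v)$ arises from that field by adjoining $\mu_1,\dots,\mu_g$, each of degree at most $2$. As $[F(v):\Q]=2^gg!$, the $2g$ roots are distinct, and Galois induces every permutation of $I$ that commutes with $i\mapsto-i$.

Suppose that $\prod_{i>0}z_i^{n_i}=1$ with some $n_j\neq0$. The automorphism that exchanges $\mu_j$ and $\mu_{-j}$ and fixes the other roots inverts $z_j^2=\mu_j/\mu_{-j}$ and fixes the other $z_i^2$ with $i>0$. Applying it to the square of the relation gives $z_j^{4n_j}=1$. So $\mu_j=z_j\sqrt{q_v}$ lies in an abelian extension of $\Q$, together with its conjugates, which are all the roots. This is impossible, because $(\Z/2\Z)\wr\Sym_g$ is not abelian for $g\geq2$.
\end{proof}

\begin{proposition}\label{prop:frob}
In the setting of Proposition \ref{prop:isogeny}, assume also that $v$ is generic and that $\ell>(2q_v)^{\delta_v}$. Then $\rho_\ell(\operatorname{Fr}_v)$ is a generic element of $\GSp_{2g}(\F_\ell)$.
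\end{proposition}

\begin{proof}
Since $\ell>q_v$, we have $v\nmid\ell$. So $\rho_\ell(\operatorname{Fr}_v)$ has multiplier $q_v$, and its eigenvalues are the reductions of the $\mu_i$ modulo a prime $\mathfrak l\mid\ell$ of $F(v)$. It suffices to show that a nonzero number $\alpha=\mu_i\mu_j-\mu_r\mu_s$ does not lie in $\mathfrak l$.

The conjugates of $\alpha$ have the same shape as $\alpha$, and there are at most $d$ products of two roots. Hence $\alpha$ has at most $\delta_v$ conjugates, each of absolute value at most $2q_v$. Thus $N_{\Q(\alpha)/\Q}(\alpha)$ is a nonzero integer of absolute value less than $\ell$, and $\alpha\notin\mathfrak l$.
\end{proof}

\section{The adjoint representation}\label{sec:adjoint}

In this section and the next two, $\ell$ is an odd prime and $G$ is a subgroup of $\GSp_{2g}(\F_\ell)$. We write $V=\Fbar^{\,2g}$, with symplectic form $\langle\, ,\rangle$. The group $G$ acts by conjugation on the Lie algebra $\mathfrak s=\mathfrak{sp}(V)$. This Lie algebra has dimension $d$, and it is simple because $\ell\neq2$ \cite[\S2]{Steinberg}.

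\begin{assumption}\label{ass}
Every subgroup of $G$ of index at most $2g$ acts irreducibly on $V$.
\end{assumption}

We use the assumption in the following way: \emph{if $G$ permutes a set of at most $2g$ nonzero subspaces of $V$, then each of them equals $V$.} Indeed, their stabilisers have index at most $2g$.

\begin{proposition}\label{prop:adjoint}
If $G$ satisfies Assumption \ref{ass} and contains a generic element, then $G$ acts irreducibly on $\mathfrak s$.
\end{proposition}

\begin{proof}
Let $\gamma\in G$ be generic, with multiplier $\kappa$, and choose a basis $(e_i)_{i\in I}$ of $V$ with $\gamma e_i=\lambda_ie_i$. Since $\lambda_i\lambda_j=\kappa$ only for $j=-i$, we have $\langle e_i,e_j\rangle\neq0$ if and only if $j=-i$.

We use the standard isomorphism $\Sym^2V\cong\mathfrak s$, under which $x\cdot y$ is the map $z\mapsto\langle x,z\rangle y+\langle y,z\rangle x$. It satisfies
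\[
\gamma(x\cdot y)\gamma^{-1}=\kappa^{-1}(\gamma x)\cdot(\gamma y),
\qquad
[X,x\cdot y]=(Xx)\cdot y+x\cdot(Xy)\quad(X\in\mathfrak s).
\]
Put $X_{ij}=e_{-i}\cdot e_j$, so that $X_{ij}=X_{-j,-i}$. This operator sends $e_i$ to a nonzero multiple of $e_j$, sends $e_{-j}$ to a nonzero multiple of $e_{-i}$, and kills the other basis vectors. The $X_{ii}$ span the diagonal subalgebra $\mathfrak t$ of $\mathfrak s$, which acts on the $e_i$ through $2g$ distinct characters.

Conjugation by $\gamma$ multiplies $e_i\cdot e_j$ by $\lambda_i\lambda_j/\kappa$. By genericity, the eigenspaces of $\gamma$ in $\mathfrak s$ are therefore $\mathfrak t$ and the lines $\Fbar X_{ij}$ with $i\neq j$. Hence every $\gamma$-stable subspace of $\mathfrak s$ is the sum of a subspace of $\mathfrak t$ and some of these lines. In particular, it is normalised by $\mathfrak t$.

Now let $\mathfrak a\subseteq\mathfrak s$ be a $G$-stable subspace, and consider its normaliser
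\[
\mathfrak n=\{X\in\mathfrak s:[X,\mathfrak a]\subseteq\mathfrak a\}.
\]
This is a $G$-stable Lie subalgebra. By the previous paragraph, it contains $\mathfrak t$ and is spanned by those $X_{ij}$ that lie in it. We show that $\mathfrak n=\mathfrak s$.

First, $\mathfrak n$ acts irreducibly on $V$. Indeed, since $\mathfrak t\subseteq\mathfrak n$, each $\mathfrak n$-submodule of $V$ is spanned by a subset of the $e_i$. Distinct minimal nonzero submodules correspond to disjoint subsets, so there are at most $2g$ of them. They are permuted by $G$, and so they equal $V$.

Next, write $i\to j$ if $X_{ij}\in\mathfrak n$. This relation is reflexive. To see that it is transitive, let $i\to j\to r$ with $r\neq i$, and consider
\[
[X_{jr},X_{ij}]=(X_{jr}e_{-i})\cdot e_j+e_{-i}\cdot(X_{jr}e_j)\in\mathfrak n .
\]
The second summand is a nonzero multiple of $X_{ir}$. The first vanishes unless $j=-i$, in which case it equals the second. As $\ell$ is odd, $i\to r$.

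Fix $i$. The space $\mathfrak ne_j$ is spanned by the $e_r$ with $j\to r$. By transitivity, the span of $\{e_j:i\to j\}$ is thus an $\mathfrak n$-submodule of $V$. It contains $e_i$, so it is all of $V$. Hence $i\to j$ for all $i$ and $j$, that is, $\mathfrak n=\mathfrak s$. So $\mathfrak a$ is an ideal of $\mathfrak s$, and it is $0$ or $\mathfrak s$.
\end{proof}

\section{Groups of order prime to \texorpdfstring{$\ell$}{l}}\label{sec:coprime}

The following is a special case of Jordan's theorem. We include the proof, which is short and gives the constant we need.

\begin{proposition}\label{prop:jordan}
If $G$ satisfies Assumption \ref{ass} and $\ell\nmid\#G$, then $\#\mathbb PG\leq5^{8g^2}$.
\end{proposition}

\begin{proof}
An abelian normal subgroup of $G$ has at least one and at most $2g$ simultaneous eigenspaces in $V$, and $G$ permutes them. Such a subgroup therefore consists of scalars.

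The kernel of $\GL_{2g}(\Z_\ell)\to\GL_{2g}(\F_\ell)$ is a pro-$\ell$ group. By the Schur--Zassenhaus theorem, $G$ lifts isomorphically to a subgroup of $\GL_{2g}(\Z_\ell)$. An element of the lift is scalar if and only if its reduction is, because roots of unity of order prime to $\ell$ stay distinct modulo $\ell$. After embedding $\Q_\ell$ in $\C$ and conjugating, we may thus regard $G$ as a finite group of unitary matrices, with the same scalar elements.

Let $S=\{x\in G:\|x-1\|<1/2\}$, where $\|\cdot\|$ is the operator norm. This set is stable under conjugation by $G$. Suppose that it has nonscalar elements, and let $x$ be one of them with $\|x-1\|$ minimal. For $y\in S$ we have
\[
\|xyx^{-1}y^{-1}-1\|=\|(x-1)(y-1)-(y-1)(x-1)\|\leq2\|x-1\|\,\|y-1\|<\|x-1\|.
\]
By minimality, $xyx^{-1}=\zeta y$ for some scalar $\zeta$. The eigenvalues of $y$ have positive real part, so $\operatorname{tr}y\neq0$, and taking traces gives $\zeta=1$. Thus $x$ lies in the centre of $\langle S\rangle$. This centre is an abelian normal subgroup of $G$, so $x$ is scalar, a contradiction.

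Hence $S$ consists of scalars, and representatives of distinct elements of $\mathbb PG$ are at distance at least $1/2$. The open balls of radius $1/4$ around them are disjoint and lie in the ball of radius $5/4$ about $0$ in $M_{2g}(\C)\cong\mathbb R^{8g^2}$. Comparing volumes gives the bound.
\end{proof}

\section{Groups of order divisible by \texorpdfstring{$\ell$}{l}}\label{sec:unipotent}

We use twice the fact that a polynomial of degree less than $\ell$ in each variable is zero if it vanishes at all $\F_\ell$-points.

\begin{proposition}\label{prop:count}
Let $\ell>(2gd)^d$. If $\ell\mid\#G$ and $G$ acts irreducibly on $\mathfrak s$, then $\Sp_{2g}(\F_\ell)\subseteq G$.
\end{proposition}

\begin{proof}
Put $H=G\cap\Sp_{2g}(\F_\ell)$, and let $u\in G$ have order $\ell$. Then $u$ is unipotent, and $u\in H$ because $\F_\ell^\times$ has order prime to $\ell$. The matrix polynomial
\[
u(t)=\sum_{k=0}^{2g-1}\binom tk(u-1)^k=1+tY+\cdots,
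\qquad Y=\sum_{k=1}^{2g-1}\frac{(-1)^{k-1}}{k}(u-1)^k,
\]
satisfies $u(t)=u^t\in H$ for $t\in\F_\ell$. We have $Y\neq0$, since $Y$ is the product of $u-1$ and a unipotent matrix. For $x,y\in V$, the polynomial $\langle u(t)x,u(t)y\rangle-\langle x,y\rangle$ has degree less than $4g<\ell$ and vanishes on $\F_\ell$, so it is zero. Its linear term shows that $Y\in\mathfrak s$.

By irreducibility, the $G$-conjugates of $Y$ span $\mathfrak s$. We can therefore choose $G$-conjugates $u_1,\dots,u_d$ of $u$ whose associated matrices $Y_1,\dots,Y_d\in M_{2g}(\F_\ell)$ are linearly independent. The product
\[
\Phi(t_1,\dots,t_d)=u_1(t_1)\cdots u_d(t_d)=1+t_1Y_1+\dots+t_dY_d+\cdots
\]
maps $\F_\ell^d$ into $H$. Choose linear forms $\varphi_1,\dots,\varphi_d$ on $M_{2g}(\F_\ell)$ dual to $Y_1,\dots,Y_d$, and put $P_i=\varphi_i(\Phi-1)$. Each $P_i$ has degree less than $2g$ in each variable, and
\begin{equation}\label{eq:P}
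P_i=t_i+(\text{terms of total degree}\geq2).
\end{equation}
Moreover, the map $P=(P_1,\dots,P_d):\F_\ell^d\to\F_\ell^d$ takes at most $\#H$ values.

Let $m=\lceil\ell/(2gd)\rceil$. We claim that $\#H\geq m^d$. The polynomials in $d$ variables of degree less than $m$ in each variable form a space of dimension $m^d$. If $\#H<m^d$, some nonzero $Q$ in this space vanishes on the image of $P$. Then $Q(P_1,\dots,P_d)$ vanishes on $\F_\ell^d$, and its degree in each variable is at most $2gd(m-1)<\ell$, so it is the zero polynomial. But by \eqref{eq:P} it has the same homogeneous part of lowest degree as $Q$. This contradiction proves the claim.

Since $\#\Sp_{2g}(\F_\ell)=\ell^{g^2}\prod_{i=1}^g(\ell^{2i}-1)<\ell^d$, we obtain
\[
[\Sp_{2g}(\F_\ell):H]<(\ell/m)^d\leq(2gd)^d<\ell .
\]
An element of order $\ell$ acts trivially on any set with fewer than $\ell$ elements, in particular on $\Sp_{2g}(\F_\ell)/H$. So $H$ contains all symplectic transvections, and these generate $\Sp_{2g}(\F_\ell)$.
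\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

By Lemma \ref{lem:generic}, Theorem \ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:final}
Let $A/K$ have dimension $g\geq2$ and satisfy $\End_{\overline K}(A)=\Z$, and let $v$ be a generic place of good reduction. If $\ell$ is unramified in $K$ and
\[
\ell>\max\bigl\{(2q_v)^{\delta_v},\ b(A/K;2g)\bigr\},
\]
then $G_{\ell^\infty}=\GSp_{2g}(\Z_\ell)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:isogeny}, $G_\ell$ is a subgroup of $\GSp_{2g}(\F_\ell)$ that satisfies Assumption \ref{ass} and has $\#\mathbb PG_\ell>5^{8g^2}$. Proposition \ref{prop:jordan} then gives $\ell\mid\#G_\ell$. By Proposition \ref{prop:frob}, $G_\ell$ contains a generic element, so it acts irreducibly on $\mathfrak s$ by Proposition \ref{prop:adjoint}. Finally, $2gd\leq(2g)^3$ and $d\leq3g^2$, whence
\[
(2gd)^d\leq(2g)^{9g^2}<(7g)^{16g^4}\leq b(A/K;2g)<\ell .
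\]
Proposition \ref{prop:count} now shows that $\Sp_{2g}(\F_\ell)\subseteq G_\ell$, and Lemma \ref{lem:lift} completes the proof.
\end{proof}

\end{document}
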